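\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\fD}{\mathfrak D}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Square functions with independent increments]{Sharp bounds for square functions with independent increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuf\'i, Nicolau, Seeger and Verdera characterized Sobolev spaces on the line by a square function $S_\alpha$ built from two difference quotients. We show that $S_\alpha f$ is pointwise comparable to the Littlewood--Paley function $g_2^*$ of the Riesz derivative of $f$. We extend the characterization to Muckenhoupt weights, with the optimal dependence of both constants on $\alpha$, on $p$ and on the weight. Their weak type $(1,1)$ question has a negative answer, and the correct endpoint class is $L\log^{1/2}L$. The weighted estimate also settles a question of Lerner on $g_2^*$. An analogue in $\R^n$ holds exactly for $p>2n/(n+1)$.
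\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the square function
\[
S_\alpha f(x)=\Big(\iint_{\R\times\R}\Big|\frac{f(x+s)-f(x)}{s}-\frac{f(x+t)-f(x)}{t}\Big|^2\frac{ds\,dt}{|s-t|^{2\alpha}}\Big)^{1/2}.
\]
Let $\cD^\alpha$ be the Riesz derivative, with symbol $|\xi|^\alpha$. Cuf\'i, Nicolau, Seeger and Verdera \cite{cnsv} proved that
\begin{equation}\label{old}
\|S_\alpha f\|_p\approx\|\cD^\alpha f\|_p,\qquad 1<p<\infty,\quad 1/2<\alpha<3/2,
\end{equation}
with unspecified constants depending on $p$ and $\alpha$, and that the range of $\alpha$ cannot be enlarged. They also showed that $S_\alpha f\in L^{1,\infty}$ when $\cD^\alpha f$ is in the Hardy space $H^1$, and asked \cite[\S4.4]{cnsv} whether $\|S_\alpha f\|_{L^{1,\infty}}\lc\|\cD^\alpha f\|_1$.

Our main result is the sharp weighted form of \eqref{old}. Throughout, $1/2<\alpha<3/2$. We write $\av{h}_Q$ for the mean of $h$ over a cube $Q$, and $[w]_{A_p}=\sup_Q\av{w}_Q\av{w^{1-p'}}_Q^{p-1}$. Set
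\[
\kappa_\alpha^2=2\int_\R\frac{|e^{ir}-1|^2}{|r|^{2\alpha}}\,dr\approx\frac1{(\alpha-\frac12)(\frac32-\alpha)},\qquad
\gamma(p)=\frac1{2(p-1)}+\max\Big\{\frac12,\frac1{p-1}\Big\}.
\]
The meaning of $\cD^\alpha f$ for nonsmooth $f$ is fixed in \S\ref{compare}.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that for $1<p<\infty$, $w\in A_p$ and $\cD^\alpha f\in L^p(w)$,
\[
\frac{c\,\|\cD^\alpha f\|_{L^p(w)}}{p^{1/2}[w]_{A_p}^{1/2}}\le\frac{\|S_\alpha f\|_{L^p(w)}}{\kappa_\alpha}\le \frac{C\,p^2}{(p-1)^{3/2}}\,[w]_{A_p}^{\gamma(p)}\,\|\cD^\alpha f\|_{L^p(w)}.
\]
For every $\alpha$ and $p$ the following hold.

(i) If $w=1$, both inequalities are optimal up to absolute factors.

(ii) Neither of the exponents $1/2$ and $\gamma(p)$ of $[w]_{A_p}$ can be lowered.

(iii) If a weight $w$ satisfies $\|S_\alpha f\|_{L^p(w)}\lc\|\cD^\alpha f\|_{L^p(w)}$ whenever $\cD^\alpha f$ is bounded with compact support, then $w\in A_p$.
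\end{theorem}

The next theorem answers the question of \cite{cnsv} and supplies the correct substitute. Let $\Phi(t)=t\log^{1/2}(e+t)$; this is a convex function.

\begin{theorem}\label{endpoint}
(i) There is an $f$ with $\cD^\alpha f\in L^1$ and $S_\alpha f(x)=\infty$ for all $x$. The inequality $\|S_\alpha f\|_{L^{1,\infty}}\lc\|\cD^\alpha f\|_1$ fails even on Schwartz functions.

(ii) There is an absolute constant $C$ such that for all $\nu>0$,
\[
|\{x:S_\alpha f(x)>\kappa_\alpha\nu\}|\le C\int_\R\Phi\big(|\cD^\alpha f|/\nu\big)\,dx.
\]

(iii) If (ii) holds with $\Phi$ replaced by a function $\Psi\ge0$ with $\Psi(0)=0$, then $\Psi(T)\gc\Phi(T)$ for large $T$.
\end{theorem}

Both theorems rest on a pointwise identification of $S_\alpha$. If $u$ is the Poisson integral of $h$, the classical Littlewood--Paley function is
\[
g^*h(x)=\Big(\iint_{\R^2_+}\frac{t^2}{t^2+(x-y)^2}\,|\nabla u(y,t)|^2\,dy\,dt\Big)^{1/2}.
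\]

\begin{theorem}\label{pointwise}
Let $h=\cD^\alpha f$. Then
\begin{equation}\label{pt}
\min\{1,\alpha^{-1}\}\,g^*h(x)\le\kappa_\alpha^{-1}S_\alpha f(x)\le\max\{1,\alpha^{-1}\}\,g^*h(x).
\end{equation}
This holds everywhere if $h$ is a Schwartz function. It holds almost everywhere if $\Phi(|h|)\in L^1$, or if $h\in L^p(w)$ with $1<p<\infty$ and $w\in A_p$. Both constants are best possible. Moreover $S_1f=2\sqrt\pi\,g^*(f')$ when $f'$ is a Schwartz function.
\end{theorem}

The last formula is a pointwise form of the identity $\|S_1f\|_2=c\|f'\|_2$ of Melnikov and Verdera \cite{mv}. The comparison of square functions by the Mellin transform, which we use to prove \eqref{pt}, goes back to Sunouchi \cite{sun} and Kaneko and Sunouchi \cite{ks}. A related formula is that of Richter and Sundberg \cite{rs} for the local Dirichlet integral.

We estimate $g^*$ in a more general setting. Let $\psi:\R^n\to\mathbb C^m$ satisfy, for some $\eps>0$,
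\begin{equation}\label{psi}
\int\psi=0,\quad|\psi(x)|\lc(1+|x|)^{-n-\eps},\quad\int|\psi(x+y)-\psi(x)|\,dx\lc|y|^\eps.
\end{equation}
Put $\psi_t=t^{-n}\psi(\cdot/t)$ and
\[
g_\la^*h(x)=\Big(\iint_{\R^{n+1}_+}\Big(\frac t{t+|x-y|}\Big)^{n\la}|\psi_t*h(y)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.
\]
For $n=1$ and $\psi_t*h=t\nabla u$ we have $g^*\approx g_2^*$. The index $\la=2$ is critical. For $1<\la<2$ Fefferman \cite{fef} proved weak type $(2/\la,2/\la)$. For $\la>2$ Lerner \cite{ler} proved the bound $[w]_{A_p}^{\max\{1/2,1/(p-1)\}}$ on $L^p(w)$. For $\la=2$ boundedness on $L^p(w)$ is due to Muckenhoupt and Wheeden \cite{mw}, and the sharp dependence on $[w]_{A_p}$ is left open in \cite[after Corollary 1.2]{ler}.

\begin{theorem}\label{gstar}
With constants depending only on $n$ and $\psi$:

(i) $|\{g_2^*h>\nu\}|\lc\int\Phi(|h|/\nu)$ for all $\nu>0$.

(ii) $\|g_2^*h\|_{L^p(w)}\lc p^{1/2}(p')^{3/2}[w]_{A_p}^{\gamma(p)}\|h\|_{L^p(w)}$ for $1<p<\infty$, $w\in A_p$.

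\noindent If $\psi\ne0$, the exponent $\gamma(p)$ cannot be lowered for any $p$.
\end{theorem}

For the lacunary Littlewood--Paley square function, the growth $(p-1)^{-3/2}$, the class $L\log^{1/2}L$ and an extra factor $[w]_{A_p}^{1/(2(p-1))}$ occur in work of Bourgain \cite{bou}, Tao and Wright \cite{tw}, and Lerner \cite{ler2}, respectively. The usual way to prove that a weighted exponent is sharp \cite{lpr} gives here only the lower bound $\max\{\frac12,\frac3{2(p-1)}\}$, which is less than $\gamma(p)$ for $p>3$. In that range we use a weight with singularities of two kinds.

Finally we extend \eqref{old} to $\R^n$ by averaging over the lines through a point. Write $f_{x,\theta}(s)=f(x+s\theta)$ and
\[
\mathbf S_\alpha f(x)=\Big(\int_{S^{n-1}}S_\alpha f_{x,\theta}(0)^2\,d\theta\Big)^{1/2}.
\]
Let $\mathcal S_0$ be the class of $f$ with $\widehat f\in C_c^\infty(\R^n\setminus\{0\})$.

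\begin{theorem}\label{higher}
Let $n\ge2$, $p_n=2n/(n+1)$ and $0<p<\infty$. The equivalence $\|\mathbf S_\alpha f\|_p\approx\|\cD^\alpha f\|_p$ holds on $\mathcal S_0$ if and only if $p>p_n$. At the endpoint, $\|\mathbf S_\alpha f\|_{L^{p_n,\infty}}\lc\|\cD^\alpha f\|_{p_n}$ on $\mathcal S_0$.
\end{theorem}

Thus the line is the only case in which the endpoint weak type inequality fails.

\medskip
{\it This paper.} Theorem \ref{pointwise} is proved in \S\ref{compare}, and the examples showing sharpness are in \S\ref{necessary}. The left inequality of Theorem \ref{main} is derived in \S\ref{converse} from Wilson's inequality for martingales. In \S\ref{local} we discretize $g_\la^*$ and estimate the pieces. Sections \ref{weak} and \ref{strong} contain the two estimates of Theorem \ref{gstar}; they do not depend on \S\S\ref{compare}--\ref{converse}. Together with \eqref{pt} they give Theorem \ref{endpoint}(ii) and the right inequality of Theorem \ref{main}. Theorem \ref{higher} is proved in \S\ref{Rn}.

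\section{Comparison with the Littlewood--Paley function}\label{compare}

We use $\widehat f(\xi)=\int f(x)e^{-ix\xi}dx$. Let $K$ be the Riesz kernel on $\R$. It is a multiple of $|x|^{\alpha-1}$, or of $\log|x|$ if $\alpha=1$, with $\widehat K(\xi)=|\xi|^{-\alpha}$ for $\xi\neq0$. Define
\[
I^\alpha h(x)=\int\big(K(x-y)-\one_{\{|y|>1\}}[K(y)-xK'(y)]\big)h(y)\,dy.
\]
This operator is continuous from $L^1(dy/(1+|y|))$ to $L^1_{\rm loc}$. The former space contains $L^1$ and all $L^p(w)$, $w\in A_p$, continuously. We write $\cD^\alpha f=h$ if $f-I^\alpha h$ is affine. Note that $S_\alpha$ is subadditive and does not see affine functions.

\subsection{\it Schwartz functions}
For a Schwartz function $h$ and $a>0$ put
\begin{equation}\label{Ea}
E_a(x)=\sum_\pm\int_0^\infty\Big|\int_\eta^\infty\xi^{-a}\,\widehat h(\pm\xi)e^{\pm ix\xi}\,d\xi\Big|^2\eta^{2a-1}\,d\eta.
\end{equation}

\begin{lemma}\label{formula}
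If $f=K*h$, then $4\pi S_\alpha f(x)^2=\kappa_\alpha^2E_\alpha(x)$ and $4\pi g^*h(x)^2=E_1(x)$.
\end{lemma}

\begin{proof}
We may take $x=0$. The function $F(s)=(f(s)-f(0))/s$ is in $L^2$, because $\alpha<3/2$. By Plancherel's theorem,
\begin{equation}\label{planch}
S_\alpha f(0)^2=\iint\frac{|F(s+r)-F(s)|^2}{|r|^{2\alpha}}\,ds\,dr=\frac{\kappa_\alpha^2}{4\pi}\int|\widehat F(\eta)|^2|\eta|^{2\alpha-1}d\eta.
\end{equation}
From $sF(s)=f(s)-f(0)$ we get $(\widehat F)'=-i\widehat f$ away from the origin. Since $\widehat F\in L^2$,
\begin{equation}\label{Fhat}
\widehat F(\pm\eta)=\pm i\int_\eta^\infty\widehat f(\pm\xi)\,d\xi,\qquad\eta>0.
\end{equation}
This proves the first identity. Expanding the square in \eqref{Ea} gives
\begin{equation}\label{kernel}
E_a(0)=\frac1{2a}\sum_\pm\int_0^\infty\!\!\int_0^\infty\widehat h(\pm\xi)\,\overline{\widehat h(\pm\xi')}\,\Big(\frac{\min\{\xi,\xi'\}}{\max\{\xi,\xi'\}}\Big)^ad\xi\,d\xi'.
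\end{equation}
Next, $u=u_++u_-$, where $u_\pm(y,t)=\frac1{2\pi}\int_0^\infty\widehat h(\pm\xi)e^{\pm iy\xi-t\xi}d\xi$, and $|\nabla u|^2=2|\partial_yu_+|^2+2|\partial_yu_-|^2$. Also
\[
\xi\xi'\iint_{\R^2_+}\frac{t^2e^{iy(\xi-\xi')-t(\xi+\xi')}}{t^2+y^2}\,dy\,dt
=\pi\xi\xi'\int_0^\infty te^{-2t\max\{\xi,\xi'\}}dt=\frac\pi4\,\frac{\min\{\xi,\xi'\}}{\max\{\xi,\xi'\}}.
\]
Comparison with \eqref{kernel} yields $g^*h(0)^2=E_1(0)/(4\pi)$.
\end{proof}

Let $\phi_\pm(v)=e^v\,\widehat h(\pm e^v)$; these are Schwartz functions. Under $\xi=e^v$, $\xi'=e^{v'}$ the kernel in \eqref{kernel} becomes $e^{-a|v-v'|}/(2a)$, so
\[
E_a(0)=\frac1{2\pi}\int_\R\frac{|\widehat{\phi_+}(\tau)|^2+|\widehat{\phi_-}(\tau)|^2}{a^2+\tau^2}\,d\tau.
\]
The ratio $(1+\tau^2)/(\alpha^2+\tau^2)$ lies between $1$ and $\alpha^{-2}$. This proves \eqref{pt} for Schwartz functions. To see that the constants are optimal, take $\phi_-=0$ and $\phi_+(v)=e^{i\tau_0v}\chi(v/L)$ with $0\neq\chi\in C_c^\infty$. As $L\to\infty$, $E_\alpha(0)/E_1(0)$ tends to $(1+\tau_0^2)/(\alpha^2+\tau_0^2)$.

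If $f'=h$, then $\widehat f(\pm\xi)=\mp i\xi^{-1}\widehat h(\pm\xi)$ for $\xi>0$. The proof of Lemma \ref{formula} applies again and gives $S_1f=\kappa_1g^*h=2\sqrt\pi\,g^*h$.

\subsection{\it General functions}
Let $h\in L^p(w)$, or $\Phi(|h|)\in L^1$. Approximate $h$ by $h_j\in C_c^\infty$ in the corresponding norm. By Theorem \ref{gstar} we may assume that, almost everywhere, $g^*h<\infty$, $g^*(h-h_j)\to0$ and $I^\alpha h_j\to I^\alpha h$. Fatou's lemma and the Schwartz case give
\[
S_\alpha I^\alpha(h-h_j)\le2\kappa_\alpha\liminf_{k\to\infty} g^*(h_k-h_j)=2\kappa_\alpha\, g^*(h-h_j)\quad\text{a.e.}
\]
Hence $S_\alpha I^\alpha h_j\to S_\alpha I^\alpha h$ and $g^*h_j\to g^*h$ almost everywhere. This completes the proof of Theorem \ref{pointwise}. \qed

\section{Necessary conditions}\label{necessary}

By \eqref{pt} it suffices, except in the proof of Theorem \ref{endpoint}(i), to test $g^*$ or $g_2^*$. We shall often use the following lower bound.

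\begin{lemma}\label{lower}
Let $\psi\ne0$. There is $C_0>1$ such that if $h\ge0$ is integrable and supported in $B(z_0,r)$, and $R\ge C_0r$, then
\[
g_2^*h(x)\gc R^{-n}\log^{1/2}(R/r)\,\|h\|_1\quad\text{for }|x-z_0|\le R.
\]
\end{lemma}

\begin{proof}
Choose $L,b>0$ and $0<\rho<1$ so that $\|\psi\|_{L^2(B(0,L))}\ge2b$ and $\|\psi(\cdot-z)-\psi\|_2\le b$ for $|z|\le\rho$. Compare $\psi_t*h$ with $\|h\|_1\psi_t(\cdot-z_0)$. By Minkowski's inequality,
\[
\|\psi_t*h\|_{L^2(B(z_0,Lt))}\ge b\,t^{-n/2}\|h\|_1\quad\text{for }t\ge r/\rho.
\]
Thus $g_2^*h(x)^2\gc R^{-2n}\|h\|_1^2\int_{r/\rho}^Rdt/t$, and we may take $C_0=\rho^{-2}$.
\end{proof}

\subsection{\it The endpoint $p=1$}
Let $h(y)=y^{-1}\log^{-3/2}(1/y)\one_{(0,1/2)}(y)$ and $f=K*h$. Then $h\in L^1$. Its Poisson integral satisfies $u(y,t)\gc t^{-1}\int_0^th=2t^{-1}\log^{-1/2}(1/t)$ for $0<y<t<1/2$. Therefore
\begin{equation}\label{div}
\int\frac{|\widehat h(\xi)|^2}{1+|\xi|}\,d\xi\approx\int_0^{1/2}\|u(\cdot,t)\|_2^2\,dt\gc\int_0^{1/2}\frac{dt}{t\log(1/t)}=\infty.
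\end{equation}
Suppose that $S_\alpha f(x)<\infty$ at some point $x$. Then $F(s)=(f(x+s)-f(x))/s$ lies locally in the $L^2$ Sobolev space of order $\alpha-1/2$. So does $f$, since $f(x+s)=f(x)+sF(s)$. Take $\chi\in C_c^\infty$ equal to $1$ near $0$. The function $((1-\chi)K)*h$ is smooth, so the compactly supported function $(\chi K)*h$ belongs to that Sobolev space. Since $\widehat{\chi K}(\xi)\sim|\xi|^{-\alpha}$ as $|\xi|\to\infty$, this contradicts \eqref{div}. Hence $S_\alpha f\equiv\infty$.

The same holds after subtracting from $h$ a function in $C_c^\infty$ with the same integral. The class $\mathcal S_0$ is dense among the $L^1$ functions with integral zero. By Fatou's lemma, the weak type $(1,1)$ inequality cannot hold on $\mathcal S_0$. This proves Theorem \ref{endpoint}(i).

For part (iii), Lemma \ref{lower} gives
\begin{equation}\label{box}
g^*\one_{[0,1]}(x)\gc x^{-1}\log^{1/2}x,\qquad x\ge C_0.
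\end{equation}
So if $\cD^\alpha f=T\one_{[0,1]}$ with $T$ large, the set $\{S_\alpha f>\kappa_\alpha\}$ has measure $\gc T\log^{1/2}T$, whereas $\int\Psi(|\cD^\alpha f|)=\Psi(T)$.

\subsection{\it The upper bound for $w=1$, and the $A_p$ condition}
From \eqref{box} we get $\|g^*\one_{[0,1]}\|_p\gc(p-1)^{-3/2}$ for $1<p\le2$. With $z=y+it$, the Poisson integral of $\one_{[0,1]}$ satisfies $|\nabla u|=(\pi|z||z-1|)^{-1}$. Integration over $|x|<|z|<1$ gives $g^*\one_{[0,1]}(x)^2\gc\log(1/|x|)$ for $|x|<1/2$. Hence $\|g^*\one_{[0,1]}\|_p\gc p^{1/2}$. These two estimates show that the factor $p^2(p-1)^{-3/2}$ is optimal.

For Theorem \ref{main}(iii), let $I$ be an interval and $h=\min\{w^{1-p'},N\}\one_I$. By Lemma \ref{lower}, $g^*h\gc\av h_I$ on $I$. So $\av h_I^p\int_Iw\lc\int h^pw\le\int h$. Letting $N\to\infty$ gives $w\in A_p$.

\subsection{\it The exponent $\gamma(p)$}
We work with $g_2^*$ in $\R^n$, and constants may depend on $p$.

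Let first $p\le3$, so that $\gamma(p)=\frac3{2(p-1)}$. For small $\delta>0$ take
\[
w(x)=|x|^{n(p-1)(1-\delta)},\qquad h(x)=|x|^{-n(1-\delta)}\one_{\{|x|<1\}}.
\]
Then $[w]_{A_p}\lc\delta^{1-p}$ and $\|h\|_1=\|h\|^p_{L^p(w)}\approx\delta^{-1}$. By Lemma \ref{lower},
\[
\|g_2^*h\|_{L^p(w)}^p\gc\delta^{-p}\int_{|x|>C_0}|x|^{-n-n(p-1)\delta}\log^{p/2}|x|\,dx\gc\delta^{-1-3p/2}.
\]
The norm of $g_2^*$ on $L^p(w)$ is therefore $\gc\delta^{-3/2}=(\delta^{1-p})^{\gamma(p)}$.

Now let $p>3$. Let $N$ be a large integer, $\delta=N^{-1/(p-1)}$, and
\[
v(y)=\max\{1,\delta|y|^{-n(1-\delta)}\}.
\]
Then $[v]_{A_1}\lc\delta^{-1}$, $\int_{|y|<1}v\lc1$, and $v=1$ for $|y|\ge1$. For $j\in\mathbb Z$ let $z_j=2^{-j}e_1$, $r_j=2^{-j-3}$ and $B_j=B(z_j,r_j)$. These balls are disjoint. Let $V(x)=v((x-z_j)/r_j)$ on $B_j$, and $V=1$ elsewhere. Define
\[
w(x)=|x|^{-n+n/N}\,V(x)^{1-p}.
\]
We claim that $[w]_{A_p}\lc N$. Suppose that $100\operatorname{diam}Q\ge\operatorname{dist}(Q,0)$. Then $Q\subset B(0,\rho)$ with $\rho\approx\operatorname{diam}Q$. Since $V\ge1$ and $\int_{B(0,\rho)}V\lc\rho^n$,
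\[
\av w_Q\lc N\rho^{-n+n/N},\qquad\av{w^{1-p'}}_Q^{p-1}\lc\rho^{n-n/N}.
\]
Any other cube $Q$ meets at most one $B_j$, and $|x|$ is comparable to a constant on it. In that case
$\av w_Q\av{w^{1-p'}}_Q^{p-1}\lc[v]_{A_1}^{p-1}\lc N$. This proves the claim.

For $1\le j\le N$ let $h_j$ be the restriction of $V$ to $B(z_j,e^{-1/\delta}r_j)$. Then
\[
\|h_j\|_1\ge\delta r_j^n\int_{|y|<e^{-1/\delta}}|y|^{-n+n\delta}dy\approx2^{-jn},\qquad
\int h_j^pw\lc2^{jn}\int_{B_j}V\lc1.
\]
Lemma \ref{lower}, with $R=2^{1-j}$, gives $g_2^*h_j\gc\delta^{-1/2}$ on $B=B(0,2^{-N})$. Also $\int_Bw\gc N$, because $V=1$ on the half space $x_1<0$.

Let $h=\sum_{j=1}^N\pm h_j$ with independent random signs. Then $\|h\|^p_{L^p(w)}\lc N$. Since $(g_2^*h)^2$ is a quadratic form in $h$, Jensen's inequality gives
\[
\mathbb E\int(g_2^*h)^pw\ge\int_B\Big(\sum_{j=1}^N(g_2^*h_j)^2\Big)^{p/2}w\gc(N/\delta)^{p/2}N.
\]
So the norm of $g_2^*$ on $L^p(w)$ is $\gc(N/\delta)^{1/2}=N^{\gamma(p)}$, as required.

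\subsection{\it Sharpness of the converse estimate}
Let $h(x)=\frac12\log(1+x^{-2})$. Its Poisson integral is $\log|z+i|-\log|z|$, so $|\nabla u|=(|z||z+i|)^{-1}$. We have $t/(|z||z-x|)\le1/\max\{|z|,|z-x|\}\le3/(|z|+|x|)$. Hence
\[
g^*h(x)^2\lc\int_0^\infty\frac{r\,dr}{(r+|x|)^2(1+r^2)}\lc
\begin{cases}\log(e/|x|),&|x|\le1,\\ x^{-2}\log(e|x|),&|x|\ge1.\end{cases}
\]
On the other hand $h(x)\ge\log(1/|x|)$. For $p\ge2$ it follows that $\|h\|_p\gc p$ and $\|g^*h\|_p\lc p^{1/2}$. For fixed $p>1$, small $\delta$ and $w=|x|^{\delta-1}$, we have $[w]_{A_p}\lc\delta^{-1}$ and
\[
\|h\|_{L^p(w)}\gc\delta^{-1-1/p},\qquad\|g^*h\|_{L^p(w)}\lc\delta^{-1/2-1/p}.
\]
So the exponent $1/2$ is optimal.

It remains to consider $w=1$ and $1<p\le2$. Fix $\chi\ne0$ with $\widehat\chi\in C_c^\infty(-1,1)$, and let $h=e^{iLx}\chi$, $L\ge2$. For $a=1$ the inner integral in \eqref{Ea} is $O(L^{-1}(1+|x|)^{-2})$ if $\eta<L-1$. It is $O(L^{-1}(1+|x|)^{-1})$ if $|\eta-L|\le1$, and it vanishes otherwise. Thus
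\[
g^*h(x)\lc(1+|x|)^{-2}+L^{-1/2}(1+|x|)^{-1}.
\]
For $L\ge(p-1)^{-2}$ we get $\|g^*h\|_p\lc1\lc\|h\|_p$ with absolute constants. All the sharpness assertions of Theorems \ref{main} and \ref{gstar} are now proved.

\section{Weighted converse estimates}\label{converse}

We prove that, on the line,
\begin{equation}\label{conv}
\|h\|_{L^p(w)}\lc(p[w]_{A_p})^{1/2}\|g^*h\|_{L^p(w)}.
\end{equation}
(For the growth in $p$ of unweighted converse estimates for area integrals, see \cite{lw}.) By Theorem \ref{gstar}(ii) and density we may assume $h\in C_c^\infty$. Here and in \S\ref{strong} we use Buckley's bound for the Hardy--Littlewood maximal operator \cite{buc}, in the form given in \cite{hp}:
\begin{equation}\label{buck}
\|M\|_{L^p(w)}\le C_n\,p'\,[w]_{A_p}^{1/(p-1)}.
\end{equation}

Let $S_\fD h$ be the martingale square function for a dyadic grid $\fD$. Wilson's inequality (\cite{wil}, see also \cite[Theorem 2.5]{it}) implies that for $I\in\fD$ and $v\in A_1$,
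\[
\int_I|h-\av h_I|\,v\le C[v]_{A_1}^{1/2}\int_I(S_\fD h)\,v,
\]
with an absolute constant. Sum over the intervals of a given length and let the length tend to infinity. By Fatou's lemma,
\begin{equation}\label{wilson}
\int|h|\,v\lc[v]_{A_1}^{1/2}\int(S_\fD h)\,v.
\end{equation}

Fix $x$. Let $f'=h$ and $F(y)=(f(y)-f(x))/(y-x)$. Let $I=[a,b)\in\fD$ contain $x$, and let $m$ be its midpoint. The martingale difference of $h$ on $I$ has modulus
\begin{align*}
\frac{|f(a)-2f(m)+f(b)|}{|I|}&=\frac{|(a-x)(F(a)-F(m))+(b-x)(F(b)-F(m))|}{|I|}\\
&\le|F(a)-F(m)|+|F(b)-F(m)|.
\end{align*}
Now let $\fD$ be the usual random grid. Its lengths are $r2^j$, with $\log_2r$ uniform in $[0,1)$, and given $r$ each generation is uniformly distributed under translation. Then
\[
\mathbb E\,S_\fD h(x)^2\lc\int_0^\infty\!\!\int_\R|F(a+\ell/2)-F(a)|^2\,\frac{da\,d\ell}{\ell^2}\lc S_1f(x)^2=4\pi g^*h(x)^2.
\]
Averaging \eqref{wilson} we obtain $\int|h|v\lc[v]_{A_1}^{1/2}\int(g^*h)v$.

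We finish with Rubio de Francia's algorithm. Let $\sigma=w^{1-p'}$ and $B=\|M\|_{L^{p'}(\sigma)}$. By \eqref{buck}, $B\lc p[w]_{A_p}$. If $\varphi\ge0$ has norm $1$ in $L^{p'}(\sigma)$, then $v=\sum_{k\ge0}(2B)^{-k}M^k\varphi$ satisfies $v\ge\varphi$, $\|v\|_{L^{p'}(\sigma)}\le2$ and $[v]_{A_1}\le2B$. Hence $\int|h|\varphi\lc B^{1/2}\|g^*h\|_{L^p(w)}$, which is \eqref{conv}. \qed

\section{Local $L^2$ bounds}\label{local}

From now on we work in $\R^n$, with $1<\la\le2$. Put $\Phi_2=\Phi$, and $\Phi_\la(t)=t^{2/\la}$ for $\la<2$. Let
\[
\|h\|_{\Phi_\la,Q}=\inf\{\nu>0:\av{\Phi_\la(|h|/\nu)}_Q\le1\},\qquad T_Qh=\sum_{k\ge1}2^{-k\eps}\av{|h|}_{2^kQ}.
\]
We write $\ell(Q)$ for the side length of $Q$. The area integral
\[
Ah(x)=\Big(\iint_{|x-y|\le2\sqrt n\,t}|\psi_t*h(y)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}
\]
is of weak type $(1,1)$ and bounded on $L^p$, $1<p<\infty$; see \cite[Theorem 1.1 and \S2.1]{ler}.

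For a cube $R$ define
\[
a_R=\frac1{|R|^\la}\int_0^{\ell(R)}\!\!\int_R|\psi_t*h(y)|^2\,t^{n\la-n-1}\,dy\,dt,
\]
and define $d_R$ in the same way with $t$ restricted to $[\ell(R)/2,\ell(R))$. There are finitely many dyadic grids such that every ball is contained in a cube of comparable size from one of them \cite{hp}. Applying this to the ball $B(x,t+|x-y|)$, we get
\begin{equation}\label{grids}
g_\la^*h(x)^2\lc\sum_\fD\sum_{R\in\fD}a_R\one_R(x).
\end{equation}
Fix one of these grids $\fD$; the letters $P,Q,R$ will denote its cubes. Directly from the definitions,
\begin{equation}\label{ad}
|R|^\la a_R=\sum_{R'\subset R}|R'|^\la d_{R'},\qquad\sum_Rd_R\one_R\le(Ah)^2.
\end{equation}
Set
\[
G_Qh=\Big(\sum_{R\subset Q}a_R\one_R\Big)^{1/2},\qquad N_Qh=\Big(\sup_{R\subset Q}a_R\one_R\Big)^{1/2}.
\]
Both $a_R^{1/2}$ and $G_Qh$ are subadditive in $h$. As $m\to\infty$, the sum $\sum_{\ell(Q)=2^m}(G_Qh)^2$ increases to the inner sum in \eqref{grids}.

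\begin{lemma}\label{energy}
(i) If $h$ vanishes on $2Q$, then $G_Qh\lc T_Qh$.

(ii) For all $h$ and $R$, $a_R^{1/2}\lc\|h\|_{\Phi_\la,2R}+T_Rh$.
\end{lemma}

\begin{proof}
(i) For $y\in Q$ and $t<\ell(Q)$, \eqref{psi} gives $|\psi_t*h(y)|\lc(t/\ell(Q))^\eps T_Qh$. So $a_R\lc(\ell(R)/\ell(Q))^{2\eps}(T_Qh)^2$ for $R\subset Q$, and we sum a geometric series.

(ii) By (i) we may assume that $h$ is supported in $2R$. By scaling we may assume that $|2R|=1$ and $\int\Phi_\la(|h|)\le1$. We have
\[
\int|\psi_t(y-z)||\psi_t(y-z')|\,dy\lc t^{-n}(1+|z-z'|/t)^{-n-\eps}.
\]
Hence $a_R\lc\iint|h(z)||h(z')|k(|z-z'|)\,dz\,dz'$, where
\[
k(\rho)=\int_0^1t^{n\la-2n-1}(1+\rho/t)^{-n-\eps}dt\lc
\begin{cases}\rho^{-n(2-\la)},&\la<2,\\ \log(e+1/\rho),&\la=2.\end{cases}
\]
For $\la<2$ the Hardy--Littlewood--Sobolev inequality gives $a_R\lc\|h\|_{2/\la}^2\le1$. For $\la=2$ we use that, for $a,b\ge0$,
\[
ab\log(e+1/\rho)\le4\Phi(a)\Phi(b)+(a+b)\rho^{-1/4}\log(e+1/\rho).
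\]
Indeed, the first term suffices when $\min\{a,b\}\ge\rho^{-1/4}$, and the second suffices otherwise. Integration over $2R\times2R$ gives $a_R\lc1$.
\end{proof}

\section{The $L\log^{1/2}L\to L^{1,\infty}$ bound}\label{weak}

We control $G_Q$ by the area integral and the maximal function $N_Q$. Muckenhoupt and Wheeden \cite{mw} used a related maximal function, due to Fefferman and Stein, for a similar purpose.

\begin{lemma}\label{stop}
For all $\nu>0$,
\[
|\{G_Qh>\nu\}|\lc\nu^{-2}\int_Q\min\{Ah,\nu\}^2+|\{N_Qh>\nu\}|.
\]
\end{lemma}

\begin{proof}
Call $R\subset Q$ good if
\[
\sum_{R\subset R'\subset Q}d_{R'}\le\nu^2\quad\text{and}\quad\max_{R\subset R'\subset Q}a_{R'}\le\nu^2.
\]
Let $\mathcal P$ be the family of maximal cubes in $Q$ that are not good, and let $\Omega$ be their union. By \eqref{ad}, at each point of $\Omega$ either $Ah>\nu$ or $N_Qh>\nu$. So $|\Omega|$ satisfies the asserted bound, and we may assume $Q\notin\mathcal P$. Each $P\in\mathcal P$ then has a good parent, whence $a_P\le2^{n\la}\nu^2$.

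For good $R$, \eqref{ad} gives
\[
|R|a_R=\sum_{\substack{R'\subset R\\R'\text{ good}}}\Big(\frac{|R'|}{|R|}\Big)^{\la-1}|R'|d_{R'}+\sum_{\substack{P\subset R\\P\in\mathcal P}}\Big(\frac{|P|}{|R|}\Big)^{\la-1}|P|a_P.
\]
We sum over good $R$. Since $\la>1$, the sums over the ancestors of $R'$ and of $P$ converge. Also $\sum_{R'\text{ good}}d_{R'}\one_{R'}\le\min\{Ah,\nu\}^2$. Therefore
\[
\int_{Q\setminus\Omega}(G_Qh)^2\le\sum_{R\text{ good}}|R|a_R\lc\int_Q\min\{Ah,\nu\}^2+\nu^2|\Omega|.
\]
Chebyshev's inequality completes the proof.
\end{proof}

\begin{proposition}\label{modular}
For $1<\la\le2$ and $\nu>0$,
\[
|\{g_\la^*h>\nu\}|\lc\int\Phi_\la(|h|/\nu).
\]
The same bound holds for $G_Qh$, uniformly in $Q$.
\end{proposition}

The case $\la=2$ is Theorem \ref{gstar}(i). The case $\la<2$ is Fefferman's theorem \cite{fef}, for the kernels \eqref{psi}.

\begin{proof}
Let $\mathcal Mh(x)$ be the supremum of $\|h\|_{\Phi_\la,J}$ over all cubes $J$ containing $x$. By Lemma \ref{energy}(ii), $N_Qh\lc\mathcal Mh$. If $\|h\|_{\Phi_\la,J}>\nu$, then $|J|<\int_J\Phi_\la(|h|/\nu)$. So Vitali's covering lemma gives $|\{\mathcal Mh>\nu\}|\lc\int\Phi_\la(|h|/\nu)$.

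Put $q=2/\la\in[1,2)$. Since $A$ is of weak type $(q,q)$,
\[
\nu^{-2}\int\min\{Ah,\nu\}^2=2\nu^{-2}\int_0^\nu r\,|\{Ah>r\}|\,dr\lc\nu^{-q}\|h\|_q^q\le\int\Phi_\la(|h|/\nu).
\]
Now sum Lemma \ref{stop} over the cubes of side $2^m$, let $m\to\infty$, and use \eqref{grids}. Constant factors in $\nu$ are harmless because $\Phi_\la(2t)\lc\Phi_\la(t)$.
\end{proof}

\section{$L^p(w)$ estimates}\label{strong}

We prove Theorem \ref{gstar}(ii). Here $\la=2$ and $h\in L^p(w)$.

\subsection{\it A sparse bound}
Proposition \ref{modular} and the convexity of $\Phi$ give, for $L\ge1$,
\[
|\{G_Q(h\one_{2Q})>L\|h\|_{\Phi,2Q}\}|\lc|Q|/L.
\]
Combine this with Lemma \ref{energy}(i). If $C_1$ is large enough, then
\begin{equation}\label{half}
|\{G_Qh>\Gamma_Q\}|\le|Q|/2,\qquad\text{where }\Gamma_Q=C_1(\|h\|_{\Phi,2Q}+T_Qh).
\end{equation}
Define the successors of $Q$ to be the maximal cubes $P\subset Q$ for which $\sum_{P\subset R\subset Q}a_R>\Gamma_Q^2$. By \eqref{half} they cover at most half of $Q$. The sum of $a_R\one_R$ over the cubes $R\subset Q$ not contained in a successor is at most $\Gamma_Q^2\one_Q$.

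Start with all cubes of side $2^m$ and take successors repeatedly. We obtain a family $\mathcal F$ which is sparse, in the sense that each generation covers at most half of each cube of the preceding one. It satisfies
\begin{equation}\label{sparse}
\sum_{\ell(R)\le2^m}a_R\one_R\le\sum_{Q\in\mathcal F}\Gamma_Q^2\one_Q.
\end{equation}

\subsection{\it Removing the logarithm}
For every cube $J$,
\begin{equation}\label{geom}
\|h\|_{\Phi,J}^2\lc\av{|h|}_J\av{Mh}_J.
\end{equation}
To see this, let $\mu=\av{|h|}_J>0$ and $\mu'=\av{|h|\log(e+|h|/\mu)}_J\ge\mu$. Stein's $L\log L$ inequality \cite{st} says that $\mu'\lc\av{Mh}_J$. With $\nu=(\mu\mu')^{1/2}\ge\mu$, the Cauchy--Schwarz inequality gives
\[
\av{\Phi(|h|/\nu)}_J\le\nu^{-1}\av{|h|\log^{1/2}(e+|h|/\mu)}_J\le1,
\]
which proves \eqref{geom}.

Let $b=\|M\|_{L^p(w)}$ and $H=b^{1/2}|h|+b^{-1/2}Mh$. Then $\|H\|_{L^p(w)}\le2b^{1/2}\|h\|_{L^p(w)}$. Also $\av{|h|}_J\av{Mh}_J\le\av H_J^2$, so that $\av{|h|}_J\le\av H_J$ and $\|h\|_{\Phi,J}\lc\av H_J$. By Minkowski's inequality,
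\begin{equation}\label{tails}
\Big(\sum_{Q\in\mathcal F}\Gamma_Q^2\one_Q\Big)^{1/2}\lc\sum_{k\ge1}2^{-k\eps}\mathcal A_kH,\qquad
\mathcal A_kH=\Big(\sum_{Q\in\mathcal F}\av H_{2^kQ}^2\one_Q\Big)^{1/2}.
\end{equation}

\subsection{\it Conclusion}
We use two known results. The first is the estimate
\[
\|\mathcal A_k\|_{L^3(w)}\le C_nk^{1/2}[w]_{A_3}^{1/2},
\]
valid for every sparse family; see \cite[\S4.1]{ler}, which builds on \cite{cmp}. The second is the extrapolation theorem \cite[Theorem 3.1]{duo}. It shows that a bound $[w]_{A_3}^{1/2}$ on $L^3(w)$, for all $w\in A_3$, implies the following bounds on $L^p(w)$, up to an absolute factor:
\begin{align*}
&\big([w]_{A_p}(2\|M\|_{L^p(w)})^{3-p}\big)^{1/2}&&\text{if }p\le3,\\
&\big([w]_{A_p}^{2}(2\|M\|_{L^{p'}(w^{1-p'})})^{p-3}\big)^{1/(2(p-1))}&&\text{if }p>3.
\end{align*}
By \eqref{buck}, these are $\lc p'[w]_{A_p}^{1/(p-1)}$ and $\lc(p[w]_{A_p})^{1/2}$ respectively. Combine this with \eqref{grids}, \eqref{sparse} and \eqref{tails}, and let $m\to\infty$. We obtain
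\[
\|g_2^*h\|_{L^p(w)}\lc p^{1/2}p'\,[w]_{A_p}^{\max\{\frac12,\frac1{p-1}\}}\,b^{1/2}\,\|h\|_{L^p(w)}.
\]
Finally $b^{1/2}\lc(p')^{1/2}[w]_{A_p}^{1/(2(p-1))}$ by \eqref{buck}. This completes the proofs of Theorems \ref{gstar}, \ref{main} and \ref{endpoint}. \qed

\section{Higher dimensions}\label{Rn}

We prove Theorem \ref{higher}. Let $f\in\mathcal S_0$ and $h=\cD^\alpha f$; constants may now depend on $\alpha$. Choose a radial $\varphi\in C_c^\infty(\{1/2<|\xi|<1\})$ with $\int_0^\infty\varphi(t\xi)\,dt/t=1$ for $\xi\neq0$. Put $f_t=\varphi(tD)f$. Then $f_t=t^\alpha\psi_t*h$, where $\widehat\psi=|\xi|^{-\alpha}\varphi$.

\subsection{\it The upper bound}
We show that, with this $\psi$,
\begin{equation}\label{ptn}
\mathbf S_\alpha f(x)\lc g^*_{1+1/n}h(x).
\end{equation}
Fix $x$ and $\theta$. Let $F(s)=(f(x+s\theta)-f(x))/s$, and define $F_t$ in the same way from $f_t$. By \eqref{Fhat}, $\widehat{F_t}$ is supported in $[-1/t,1/t]$. Since $2\alpha-1>0$, the Cauchy--Schwarz inequality gives
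\[
|\eta|^{2\alpha-1}|\widehat F(\eta)|^2=|\eta|^{2\alpha-1}\Big|\int_0^{1/|\eta|}\widehat{F_t}(\eta)\frac{dt}t\Big|^2\lc\int_0^\infty|\widehat{F_t}(\eta)|^2\frac{dt}{t^{2\alpha}}.
\]
Use \eqref{planch} and Plancherel's theorem, and integrate in $\theta$. This yields
\[
\mathbf S_\alpha f(x)^2\lc\int_0^\infty\!\!\int_{\R^n}\frac{|f_t(y)-f_t(x)|^2}{|x-y|^{n+1}}\,dy\,\frac{dt}{t^{2\alpha}}.
\]
Let $J_t=\int|f_t(y)|^2(t+|x-y|)^{-n-1}dy$. We can write $f_t=\chi_t*f_t$ with a fixed Schwartz function $\chi$. Hence $|f_t(z)|^2+t^2|\nabla f_t(z)|^2\lc tJ_t$ for $|z-x|\le t$. Splitting the inner integral at $|x-y|=t$, we see that it is $\lc J_t$. Since $\int_0^\infty J_t\,t^{-2\alpha}dt=g^*_{1+1/n}h(x)^2$, \eqref{ptn} follows.

For $\la=1+1/n$ we have $2/\la=p_n$. So Proposition \ref{modular} gives the weak type estimate. The standard inequality $\int(g_\la^*h)^2v\lc\int(Ah)^2Mv$, $v\ge0$, shows that $g_\la^*$ is bounded on $L^p$ for $2\le p<\infty$. Interpolation gives the range $p_n<p<2$.

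\subsection{\it The converse estimate}
Let $\Delta^2_yf(x)=f(x+2y)-2f(x+y)+f(x)$. By \cite[Lemma 3.1]{cnsv}, every $f\in L^2(\R)$ satisfies
$\int_0^\infty|\Delta_s^2f(x)|^2s^{-1-2\alpha}ds\lc S_\alpha f(x)^2$. Applying this on each line through $x$ gives
\[
\int_{\R^n}|\Delta_y^2f(x)|^2|y|^{-n-2\alpha}dy\lc\mathbf S_\alpha f(x)^2.
\]
Let $\widehat\phi=\varphi$ and $m(\xi)=|\xi|^{-\alpha}(\varphi(2\xi)-2\varphi(\xi))$. Then $t^\alpha m(tD)h(x)=\int\phi_t(y)\Delta_y^2f(x)\,dy$. By the Cauchy--Schwarz inequality,
\[
\int_0^\infty|m(tD)h(x)|^2\frac{dt}t\lc\int|\Delta_y^2f(x)|^2\int_0^\infty|\phi_t(y)|\frac{dt}{t^{1+2\alpha}}\,dy\lc\mathbf S_\alpha f(x)^2.
\]
The multiplier $m$ is radial, nonzero, and in $C_c^\infty(\R^n\setminus\{0\})$. So the Littlewood--Paley theorem gives $\|h\|_p\lc\|\mathbf S_\alpha f\|_p$ for $1<p<\infty$.

\subsection{\it The condition $p>p_n$}
Let $f\in\mathcal S_0$ be real and nonzero. There are a ball $B$, a nonempty open set $\Theta\subset S^{n-1}$ and $c>0$ such that $\partial_\theta f\ge c$ on $2B$ for $\theta\in\Theta$. Let $x$ be large and lie in a suitable open cone. The directions $\theta\in\Theta$ for which the ray $x+\R_+\theta$ meets $B$ then form a set of measure $\gc|x|^{1-n}$. For each of them,
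\[
F'(s)=s^{-1}\partial_\theta f(x+s\theta)+O(s^{-2})\gc|x|^{-1}
\]
on an interval of length $\approx1$. Thus $\mathbf S_\alpha f(x)\gc|x|^{-(n+1)/2}$ far out in the cone. It follows that $\mathbf S_\alpha f\notin L^p$ for $p\le p_n$, although $\cD^\alpha f$ is a Schwartz function. \qed

\begin{thebibliography}{99}

\bibitem{bou} J. Bourgain, {\it On the behavior of the constant in the Littlewood--Paley inequality}, Lecture Notes in Math. 1376, Springer, 1989, 202--208.

\bibitem{buc} S. M. Buckley, {\it Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. 340 (1993), 253--272.

\bibitem{cmp} D. Cruz-Uribe, J. M. Martell, C. P\'erez, {\it Sharp weighted estimates for classical operators}, Adv. Math. 229 (2012), 408--441.

\bibitem{cnsv} J. Cuf\'i, A. Nicolau, A. Seeger, J. Verdera, {\it On square functions with independent increments and Sobolev spaces on the line}, arXiv:1702.05975.

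\bibitem{duo} J. Duoandikoetxea, {\it Extrapolation of weights revisited: new proofs and sharp bounds}, J. Funct. Anal. 260 (2011), 1886--1901.

\bibitem{fef} C. Fefferman, {\it Inequalities for strongly singular convolution operators}, Acta Math. 124 (1970), 9--36.

\bibitem{hp} T. Hyt\"onen, C. P\'erez, {\it Sharp weighted bounds involving $A_\infty$}, Anal. PDE 6 (2013), 777--818.

\bibitem{it} P. Ivanisvili, S. Treil, {\it Superexponential estimates and weighted lower bounds for the square function}, arXiv:1711.07084.

\bibitem{ks} M. Kaneko, G. Sunouchi, {\it On the Littlewood--Paley and Marcinkiewicz functions in higher dimensions}, T\^ohoku Math. J. 37 (1985), 343--365.

\bibitem{ler} A. K. Lerner, {\it On sharp aperture-weighted estimates for square functions}, J. Fourier Anal. Appl. 20 (2014), 784--800; numbering as in arXiv:1301.1051.

\bibitem{ler2} A. K. Lerner, {\it Quantitative weighted estimates for the Littlewood--Paley square function and Marcinkiewicz multipliers}, Math. Res. Lett. 26 (2019), 537--556.

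\bibitem{lw} J. Li, L. Wu, {\it Aperture and kernel dependence of reverse estimates for one-parameter and Zygmund square functions}, arXiv:2611.39248.

\bibitem{lpr} T. Luque, C. P\'erez, E. Rela, {\it Optimal exponents in weighted estimates without examples}, Math. Res. Lett. 22 (2015), 183--201.

\bibitem{mv} M. Melnikov, J. Verdera, {\it A geometric proof of the $L^2$ boundedness of the Cauchy integral on Lipschitz graphs}, Internat. Math. Res. Notices (1995), 325--331.

\bibitem{mw} B. Muckenhoupt, R. L. Wheeden, {\it Norm inequalities for the Littlewood--Paley function $g_\lambda^*$}, Trans. Amer. Math. Soc. 191 (1974), 95--111.

\bibitem{rs} S. Richter, C. Sundberg, {\it A formula for the local Dirichlet integral}, Michigan Math. J. 38 (1991), 355--379.

\bibitem{st} E. M. Stein, {\it Note on the class $L\log L$}, Studia Math. 32 (1969), 305--310.

\bibitem{sun} G. Sunouchi, {\it On the functions of Littlewood--Paley and Marcinkiewicz}, T\^ohoku Math. J. 36 (1984), 505--519.

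\bibitem{tw} T. Tao, J. Wright, {\it Endpoint multiplier theorems of Marcinkiewicz type}, Rev. Mat. Iberoamericana 17 (2001), 521--558.

\bibitem{wil} J. M. Wilson, {\it $L^p$ weighted norm inequalities for the square function, $0<p<2$}, Illinois J. Math. 33 (1989), 361--366.

\end{thebibliography}

\end{document}
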